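\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\LKID}{\mathtt{LKID}}
\newcommand{\CLKID}{\mathtt{CLKID}^{\omega}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}

\title{A Short Proof that Explicit Induction\\
is Not Equivalent to Cyclic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical logic with inductive definitions can be formalized by explicit
induction, in the system LKID, or by cyclic proofs, in the system CLKID-omega.
Berardi and Tatsuta separated the two: their 2-Hydra statement has a cyclic
proof, but no proof in LKID, even with the axioms for zero and successor.
Most of their argument goes into verifying induction in a counter model, by
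means of a measure, a family of partial bijections and a quantifier
elimination theorem. This paper proves the same theorem without these tools.
If induction failed in the model, compactness would give an elementary
extension in which an explicit automorphism changes the truth value of a
formula.
\end{abstract}

\section{Introduction}

An inductive definition specifies a predicate by the rules that generate its
elements. One way of reasoning about such a predicate is by an induction rule
in the style of Martin-L\"of \cite{ML}. Another is to use only case analysis,
and to let the proof return to an earlier sequent, provided that every
infinite path carries an infinite descent. For classical first order logic
these two methods give the systems $\LKID$ and $\CLKID$.

Brotherston and Simpson \cite{BS} translated $\LKID$ into $\CLKID$ and
conjectured that the two systems prove the same sequents. Induction and cyclic
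proofs do agree in the presence of arithmetic \cite{Simpson,BTarith}. In
general they do not. Berardi and Tatsuta \cite{BT} found a statement, called
2-Hydra, which is provable in $\CLKID$ and unprovable in $\LKID$, even if we
assume that the successor is injective and never zero. Their theorem is
discussed or applied in later work such as \cite{CR,GO,LLM}, but we know of no
proof other than theirs.

The difficult part of the theorem is to show that a certain structure $\M$, in
which 2-Hydra is false, satisfies induction for all formulas. In
\cite[Sections 5.3--8]{BT} this is done by determining the definable subsets
of $\M$. A family of affine partial bijections is shown to be closed under
composition and inverse, and quantifiers are eliminated for such families. It
follows that every definable set has a dyadic rational measure, whereas a set
violating induction would have measure $1/3$ or $2/3$.

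This paper replaces that whole analysis by one short lemma
(Lemma~\ref{lem:induction}). The universe of $\M$ is a copy of $\Nat$ together
with a copy of $\Int$. A formula violating induction would be true at $2^k$ in
$\Nat$ and false at $-2^k$ in $\Int$, for all large $k$. Compactness lets us
take $k$ infinite, and then an automorphism exchanges the two points. We never
inspect the formula, and we need no description of the definable sets. The
only result we use without proof is the compactness theorem.

The 2-Hydra statement, its cyclic derivation and the structure $\M$ are due to
Berardi and Tatsuta. We verify everything we need about them, with a shorter
check of the trace condition and with coordinates for $\M$ that save case
distinctions. The idea of comparing connected components after an application
of compactness is also known. It goes back at least to the proof by Gaifman
and Vardi \cite{GV} that connectivity is not first order, and it underlies
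infinitary proofs \cite{LW,Dittmann} of the locality theorems of Hanf and
Gaifman \cite{Hanf,Gaifman}. We use none of these theorems. Our contribution
is to see that this idea gives induction in $\M$ directly.

The paper is arranged as follows. Section~\ref{sec:LKID} recalls $\LKID$ and
2-Hydra. Section~\ref{sec:CLKID} recalls $\CLKID$ and gives the cyclic proof.
Section~\ref{sec:model} defines $\M$ and shows that it falsifies 2-Hydra and
satisfies induction. Section~\ref{sec:main} deduces the main theorem, and
Section~\ref{sec:conclusion} concludes.

\section{The System $\LKID$ and the 2-Hydra Statement}\label{sec:LKID}

In this section we fix the language and the statement, following
\cite{BS,BT}. We work in first order logic with equality. The signature
$\Sigma_N$ consists of a constant $0$, a unary function symbol $s$, an
ordinary binary predicate symbol $p$ and an inductive unary predicate symbol
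$N$. The set $\Phi_N$ has two productions: $N0$ holds, and $Nx$ yields $Nsx$.
We write $1$ for $s0$, and $\forall x\in N.\,A$ for $\forall x\,(Nx\to A)$.

A sequent $\Gamma\vdash\Delta$ is a pair of finite \emph{sets} of formulas.
The system $\LKID(\Sigma_N,\Phi_N)$ is the classical sequent calculus with
equality, including weakening, cut and substitution, together with the rules
\[
\frac{}{\Gamma\vdash N0,\Delta}
\qquad
\frac{\Gamma\vdash Nt,\Delta}{\Gamma\vdash Nst,\Delta}
\]
and the induction rule
\[
\frac{\Gamma\vdash F(0),\Delta\qquad
      \Gamma,F(z)\vdash F(sz),\Delta\qquad
      \Gamma,F(t)\vdash\Delta}
     {\Gamma,Nt\vdash\Delta}\ (\mathrm{Ind}).
\]
Here $z$ is fresh, and $F$ is any formula, possibly with further free
variables. The \emph{$(0,s)$-axioms} are $\forall x\in N.\ sx\ne0$ and
$\forall x,y\in N.\ sx=sy\to x=y$.

\begin{defi}[2-Hydra statement \cite{BT}]
$H$ is the sentence
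$H_a\wedge H_b\wedge H_c\wedge H_d\to\forall x,y\in N.\ p(x,y)$, where
\begin{align*}
H_a&:\quad\forall x\in N.\ p(0,0)\wedge p(1,0)\wedge p(x,1),\\
H_b&:\quad\forall x,y\in N.\ p(x,y)\to p(sx,ssy),\\
H_c&:\quad\forall y\in N.\ p(sy,y)\to p(0,ssy),\\
H_d&:\quad\forall x\in N.\ p(sx,x)\to p(ssx,0).
\end{align*}
\end{defi}

\section{The System $\CLKID$ and a Cyclic Proof of 2-Hydra}\label{sec:CLKID}

In this section we prove the positive half of the main theorem. The system
$\CLKID(\Sigma_N,\Phi_N)$ has, in place of (Ind), the rule
\[
\frac{\Gamma,t=0\vdash\Delta\qquad\Gamma,t=sz',Nz'\vdash\Delta}
     {\Gamma,Nt\vdash\Delta}\ (\mathrm{Case}),\qquad z'\text{ fresh}.
\]
A \emph{pre-proof} is a finite derivation in which each open leaf, or
\emph{bud}, is linked to an inner node with the same sequent, its
\emph{companion}. Paths run from conclusions to premises and from buds to
companions. A \emph{trace} along a path selects a formula of the form $Nt$ in
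each antecedent. The selected formula stays the same, with two exceptions. At
the substitution rule and the left equality rule it follows the replacement of
terms. At (Case) it may pass from the principal formula $Nt$ to $Nz'$, and
then the trace \emph{progresses}. A pre-proof is a \emph{proof} if it
satisfies the \emph{global trace condition}: some tail of each infinite path
has a trace that progresses infinitely often.

If $z$ is a variable and $Nz\in\Gamma$, then (Case), with $Nz$ kept in the
context, and the left equality rule give the derived rule
\[
\frac{\Gamma[0/z]\vdash\Delta[0/z]\qquad
      \Gamma[sz'/z],Nz'\vdash\Delta[sz'/z]}
     {\Gamma\vdash\Delta}.
\]
We call it \emph{splitting $z$ into $0$ and $sz'$}. A trace may pass from any
$Nt\in\Gamma$ to its instance in either premise, or progress from $Nz$ to
$Nz'$.

\begin{thm}[Cyclic proof of 2-Hydra \cite{BT}]\label{thm:cyclic}
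$\CLKID(\Sigma_N,\Phi_N)$ proves $H$.
\end{thm}

\begin{proof}
Let $S(x,y)$ be the sequent $H_a,H_b,H_c,H_d,Nx,Ny\vdash p(x,y)$. It yields
$\vdash H$ by logical rules. To derive it, split $y$ twice, into the cases
$0,1,ssv$. In the first case split $x$ twice, into $0,1,ssu$. In the third
case split $x$ once, into $0,su$. This leaves six goals. The goals $p(0,0)$,
$p(1,0)$ and $p(x,1)$ follow from $H_a$. Each of the other three follows by
first order logic from its antecedent and the formula $p(t,t')$ in this table.
\[
\begin{array}{c|c|c|c|c}
\text{loop}&\text{goal}&\text{clause used}&p(t,t')&\text{progressing traces}\\
\hline
b&p(su,ssv)&H_b&p(u,v)&x\leadsto x,\quad y\leadsto y\\
c&p(0,ssv)&H_c&p(sv,v)&y\leadsto x,\quad y\leadsto y\\
d&p(ssu,0)&H_d&p(su,u)&x\leadsto x,\quad x\leadsto y
\end{array}
\]
In each row the splits have put $Nt$ and $Nt'$ in the antecedent. So a cut on
$p(t,t')$ and a weakening leave us with $S(t,t')$. We obtain this by
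substitution from a bud $S(x,y)$, whose companion is the sequent we started
from.

In the last column, $z_1\leadsto z_2$ denotes a progressing trace from $Nz_1$
in the companion to $Nz_2$ in the bud. These traces exist because the splits
lead with progress from $Nx$ to $Nu$ (in loop $d$ also to $Nsu$), and from
$Ny$ to $Nv$ and $Nsv$. The substitution step then leads from $Nt$ to $Nx$ and
from $Nt'$ to $Ny$.

An infinite path runs through an infinite sequence of loops. At each visit to
the companion, select $Nx$ if the next loop other than $b$ exists and is $d$,
and select $Ny$ otherwise. A loop $b$ does not change the selection. A loop
$c$ starts from $Ny$ and a loop $d$ from $Nx$, and both can reach either
formula. Thus the table joins any two consecutive selections by a progressing
trace, and the global trace condition follows.
\end{proof}

\section{The Counter Model $\M$}\label{sec:model}

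In this section we define the structure of \cite{BT} in new coordinates, and
we prove the two properties that make it a counter model.

\subsection{Definition of $\M$}

\begin{defi}[The structure $\M$]
The universe of $\M$ consists of three rays of pairs of integers:
\[
M=\{(1,n)\mid n\ge0\}\ \cup\ \{(0,n)\mid n<0\}\ \cup\ \{(-1,n)\mid n\ge0\}.
\]
The constant $0$ denotes $(1,0)$, and we put $\zeta=(-1,0)$. The successor is
$s(e,n)=(e,n+1)$, except that $s(0,-1)=\zeta$. The predicate $N$ holds
everywhere. Finally,
\[
p(x,y)\iff f(x)\ne y,\qquad\text{where}\quad f(e,n)=(-e,2n).
\]
\end{defi}

Under $s$, the first ray is a copy of $\Nat$, and the other two form a copy of
$\Int$ with origin $\zeta$. Both $s$ and $f$ are injective maps from $M$ to
$M$, and $0$ is not a value of $s$. In particular the $(0,s)$-axioms are true
in $\M$.

\begin{lem}[Failure of 2-Hydra]\label{lem:false}
$H$ is false in $\M$.
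\end{lem}

\begin{proof}
Put $w=(0,-2)$. The definitions give
\[
f(0)=\zeta,\qquad f(\zeta)=0,\qquad ssw=\zeta,\qquad f(sw)=w,
\]
and $f(sx)=ssf(x)$ whenever $sx\ne\zeta$. Since $p(0,\zeta)$ is false, it is
enough to check the four clauses. We check the last three by contraposition,
using the injectivity of $s$ and $f$.
\begin{itemize}
\item[$H_a$:] The only preimage of $0$ under $f$ is $\zeta$, which is neither
$0$ nor $s0$. The point $s0=(1,1)$ has no preimage, as its second coordinate
is odd.
\item[$H_b$:] If $f(sx)=ssy$, then $sx\neq\zeta$, because $f(\zeta)=0$ is not
a successor. Hence $ssf(x)=ssy$, and $f(x)=y$.
\item[$H_c$:] If $f(0)=ssy$, then $ssy=\zeta$. Hence $y=w$, and $f(sy)=y$.
\item[$H_d$:] If $f(ssx)=0$, then $ssx=\zeta$. Hence $x=w$, and $f(sx)=x$.
\qedhere
\end{itemize}
\end{proof}

\subsection{Induction in $\M$}

We use the compactness theorem: a set of first order sentences has a model if
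each of its finite subsets has one.

\begin{lem}[Induction Lemma]\label{lem:induction}
Let $F(x)$ be a formula with parameters from $M$. If $\M$ satisfies $F(0)$ and
$\forall x\,(F(x)\to F(sx))$, then it satisfies $\forall x\,F(x)$.
\end{lem}

\begin{proof}
Suppose not. The formula $F$ holds on the copy of $\Nat$. So it fails at some
point of the copy of $\Int$, and hence at all earlier points of that copy.
Thus, for all large $k$, it is true at $(1,2^k)$ and false at $(0,-2^k)$.

Expand $\M$ by the function $f$ and a name for each element, and let $T$ be
the set of all sentences true in this expansion. Take new constants
$\alpha_{j,n}$ and $\beta_{j,n}$ for $j,n\in\Int$, and consider the following
sentences, where $\gamma$ ranges over the two letters $\alpha,\beta$:
\begin{enumerate}
\item[(1)] $s(\gamma_{j,n})=\gamma_{j,n+1}$ and
           $f(\gamma_{j,n})=\gamma_{j+1,2n}$;
\item[(2)] $\forall x\ f(x)\ne\gamma_{j,n}$, for odd $n$;
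\item[(3)] the inequations saying that the new constants differ from each
           other and from each element of $M$;
\item[(4)] $F(\alpha_{0,0})$ and $\neg F(\beta_{0,0})$.
\end{enumerate}
For any one of these sentences and all sufficiently large $k$, the values
\[
\alpha_{j,n}=\bigl((-1)^j,\ 2^{k+j}+n\bigr),\qquad
\beta_{j,n}=\bigl(0,\ -2^{k+j}+n\bigr)
\]
of the new constants occurring in it lie in $M$ and make it true. For (1) this
is the definition of $s$ and $f$. For (2), the second coordinate of
$\gamma_{j,n}$ is odd. For (3), the second coordinates $\pm2^j\cdot2^k+n$ are
pairwise different, non-constant affine functions of $2^k$. We proved (4)
above. By compactness, $T$ and (1)--(4) have a common model $\M^*$.

Let $G$ be the set of all $\alpha_{j,n}$ and $\beta_{j,n}$ in $\M^*$. The
complement of $G$ is closed under $s$ and $f$. Indeed, both maps are injective
by $T$. So by (1), $sx=\gamma_{j,n}$ forces $x=\gamma_{j,n-1}$; and by (2) and
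(1), $f(x)=\gamma_{j,n}$ forces $n$ to be even and $x=\gamma_{j-1,n/2}$.

Let $\sigma$ exchange $\alpha_{j,n}$ with $\beta_{j,n}$ for all $j,n$, and fix
every point outside $G$. By (3), $\sigma$ is a well-defined permutation that
fixes $0$ and the parameters of $F$. It commutes with $s$ and $f$: on $G$ by
(1), and outside $G$ by the previous paragraph. It preserves $N$ and $p$,
since $T$ says that $N$ holds everywhere and that $p(x,y)$ is equivalent to
$f(x)\ne y$. So $\sigma$ is an automorphism of $\M^*$, and $F$ has the same
truth value at $\alpha_{0,0}$ and at $\sigma(\alpha_{0,0})=\beta_{0,0}$. This
contradicts (4).
\end{proof}

\section{Main Theorem}\label{sec:main}

In this section we put the two halves together.

\begin{thm}[Berardi and Tatsuta {\cite[Theorem 8.3]{BT}}]
The sentence $H$ is provable in $\CLKID(\Sigma_N,\Phi_N)$. It is not provable
in $\LKID(\Sigma_N,\Phi_N)$, even with the $(0,s)$-axioms.
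\end{thm}

\begin{proof}
The first claim is Theorem~\ref{thm:cyclic}. For the second, we check that
every sequent provable in $\LKID(\Sigma_N,\Phi_N)$ from the $(0,s)$-axioms is
true in $\M$ under all valuations. The $(0,s)$-axioms are true in $\M$, the
rules of first order logic are sound in any structure, and the two right rules
for $N$ are sound because $N$ holds everywhere.

For (Ind), suppose that the premises are true under all valuations, and that
some valuation makes all of $\Gamma$ true and all of $\Delta$ false. As $z$ is
fresh, the first two premises give $F(0)$ and $\forall z\,(F(z)\to F(sz))$
under this valuation. Lemma~\ref{lem:induction} gives $F(t)$, contradicting
the third premise. So (Ind) is sound as well.

By Lemma~\ref{lem:false}, $H$ is false in $\M$. Therefore it is not provable.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have reproved the theorem of Berardi and Tatsuta, for the same statement
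and the same systems, with induction for arbitrary formulas. Their longer
argument also yields a quantifier elimination theorem and a description of the
definable subsets of $\M$, which ours does not. The separation of $\LKID$ from
$\CLKID$ needs only the fact that no formula distinguishes $2^k$ in $\Nat$
from $-2^k$ in $\Int$ for all large $k$, and one automorphism shows this.

\end{document}
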